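\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\eps{\varepsilon}

\begin{document}

\title{Common tiles of optimal size for random families of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study functions whose translates along each of $N$ given lattices in $\R^d$ add up to a non-zero constant, and ask how small their support can be. For unimodular lattices in general position, Kolountzakis and Wolff proved that the diameter is at least of order $N^{1/d}$, while the standard construction has diameter of order $N$. We close this gap for random lattices. Almost surely, the least diameter equals that of a ball of volume $N$, up to a bounded additive error. With high probability, the order $N^{1/d}$ is attained by a smooth non-negative function. This answers a question of Kolountzakis and Papageorgiou. We also treat random rotations of the integer lattice, the setting of Steinhaus' problem.

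Low frequencies are handled by concentration of measure, as in the analysis of random periodic sampling by Antezana, Carbajal and Romero, and high frequencies by an auxiliary polynomial on a compact torus and a net argument.
\end{abstract}

\section{Introduction}
\IEEEPARstart{P}{oisson's} summation formula turns a covering property of a function into a statement about the zeros of its Fourier transform. A function $f\in L^1(\R^d)$ \emph{tiles} with the lattice $\Lambda=A\Z^d$ if $\sum_{\lambda\in\Lambda}f(\cdot+\lambda)$ is constant almost everywhere. With $\hat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$, this happens exactly when
\begin{equation}\label{eq:tile}
\hat f(\xi)=0,\qquad \xi\in\Lambda^*\setminus\{0\},
\end{equation}
where $\Lambda^*=A^{-t}\Z^d$ is the dual lattice. Engineers know \eqref{eq:tile} as Nyquist's criterion for pulse shaping and, when $f$ is a probability density, as the condition for a dither signal \cite{Sch64}. For a single lattice, the indicator function of a fundamental domain is a solution.

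The problem becomes harder when one function has to serve several lattices $\Lambda_i=A_i\Z^d$, $i=1,\dots,N$. We call a real function $f\in L^1(\R^d)$ a \emph{common tile} if $\int f=1$ and $f$ tiles with every $\Lambda_i$. Let $D$ be the infimum of the diameters of the supports of common tiles, and let $D_+\ge D$ be the same infimum over non-negative ones. If $\|A_i\|\le\kappa$, convolving the normalized indicator functions of $N$ fundamental domains gives
\begin{equation}\label{eq:upper}
D_+\le\kappa\sqrt d\,N.
\end{equation}
In their work on Steinhaus' tiling problem, Kolountzakis and Wolff \cite{KW99} showed that unimodular lattices in general position satisfy
\begin{equation}\label{eq:KW}
D\ge c_dN^{1/d}.
\end{equation}
Kolountzakis and Papageorgiou \cite{KP22} asked whether the gap between \eqref{eq:upper} and \eqref{eq:KW} can be closed. In particular, they asked whether the diameter can be $o(N)$ for some families of unimodular lattices with pairwise trivial intersections.

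Sampling theory suggests an answer. The transform of a common tile vanishes on $Z=\bigcup_i\Lambda_i^*\setminus\{0\}$, which typically has density
\begin{equation}\label{eq:Delta}
\Delta=\sum_{i=1}^N|\det A_i|.
\end{equation}
According to Landau \cite{La67}, a function supported on $\Omega$ has $|\Omega|$ degrees of freedom per unit volume of frequency. So the threshold should be $|\Omega|=\Delta$.

Two facts stand in the way of this count. First, $Z$ is far from separated: by Dirichlet's approximation theorem, all $N$ dual lattices nearly meet at arbitrarily high frequencies. Second, the count is wrong for some lattices. Take $\Lambda_i=a_i\Z\times a_i^{-1}\Z$, where the numbers $a_i\in[1,2]$ have irrational ratios. Then $t\mapsto\hat f(t,0)$ is non-zero and vanishes on a set of density at least $N$, which forces $D\ge N$.

We show that Landau's count is correct for random lattices, up to a thickening of $\Omega$ that does not depend on $N$. We also show that requiring non-negativity costs only a constant factor in the diameter.

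\section{Results and context}
\subsection{Results}
We write $B(R)$ for the closed ball of radius $R$ about the origin, and $v_d=|B(1)|$. Our main result concerns non-negative tiles.

\begin{theo}\label{thm:main}
Let $N\ge2$, let $A_1,\dots,A_N$ be independent random invertible $d\times d$ matrices, and set $\Lambda_i=A_i\Z^d$. Suppose that two conditions hold for every $i$.
\begin{enumerate}
\item\label{c1} (Bounded geometry). $\|A_i\|\le\kappa$ and $\|A_i^{-1}\|\le\kappa$.
\item\label{c2} (Bounded densities). For every unit vector $v$, the random vectors $A_i^tv$ and $A_i^{-t}v$ have densities on $\R^d$ bounded by $K$.
\end{enumerate}
Then there are $C,c>0$, depending only on $d,\kappa,K$, such that with probability at least
\begin{equation}\label{eq:prob}
1-C\exp\big(-cN^{1/(2d)}\big)
\end{equation}
the lattices have a non-negative $C^\infty$ common tile supported in $B(CN^{1/d})$.
\end{theo}

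In other words, there is a random vector of length $O(N^{1/d})$ that is exactly uniformly distributed modulo each of the $N$ lattices. The example in the introduction shows that Condition \ref{c2} cannot be dropped.

If the tile may change sign, we can locate the threshold much more precisely, for supports of any shape. Set
\[
r_0=2+\kappa\sqrt d.
\]

\begin{theo}\label{thm:sharp}
Under the hypotheses of Theorem \ref{thm:main}, and with $\Delta$ as in \eqref{eq:Delta}, the following statements hold almost surely.
\begin{enumerate}
\item[(a)] For every bounded open set $\Omega$ with $|\Omega|>\Delta$, there is a $C^\infty$ common tile supported in $\Omega+B(r_0)$.
\item[(b)] Every compact set $\Omega$ that supports a common tile satisfies $|\Omega+B(r_0)|\ge\Delta$.
\end{enumerate}
\end{theo}

For unimodular lattices we have $\Delta=N$, and we obtain the answer to the question from \cite{KP22}.

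\begin{coro}\label{coro:haar}
Let $d\ge2$ and let $\mathcal K\subset SL_d(\R)$ be compact with positive Haar measure. Draw $A_1,\dots,A_N$ independently from the normalized Haar measure on $\mathcal K$. Then, almost surely, the lattices have pairwise trivial intersections, as do their duals, and
\begin{equation}\label{eq:asymp}
\Big|D-2\,(N/v_d)^{1/d}\Big|\le2r_0,
\end{equation}
where $\kappa$ is any bound for the norms of the matrices in $\mathcal K$ and their inverses. In addition, $D_+\le CN^{1/d}$ with probability at least \eqref{eq:prob}.
\end{coro}

Steinhaus' problem involves rotated copies of $\Z^d$. These violate Condition \ref{c2}, because all dual points lie on a fixed family of spheres, so they need a separate statement.

\begin{theo}\label{thm:rot}
Let $d\ge2$ and let $A_1,\dots,A_N$ be independent and uniformly distributed in $SO(d)$.
\begin{enumerate}
\item[(a)] The conclusions of Theorem \ref{thm:sharp} and the estimate \eqref{eq:asymp} hold almost surely, with $\kappa=1$.
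\item[(b)] For $0<\sigma<1$, with probability at least \eqref{eq:prob}, there is a non-negative $C^\infty$ common tile supported in $B(CN^{1/d+\sigma})$. Here $C,c$ depend only on $d$ and $\sigma$.
\end{enumerate}
\end{theo}

Thus $D=2\sqrt{N/\pi}+O(1)$ for almost every choice of $N$ rotations of $\Z^2$. We do not determine the best constant for non-negative tiles, and we do not remove $\sigma$ in part (b).

Theorem \ref{thm:main} is proved in Section \ref{sec:main} and the other results in Section \ref{sec:rest}.

\subsection{Related literature}
Steinhaus asked for a planar set that meets every isometric copy of $\Z^2$ exactly once. Jackson and Mauldin constructed one, with no claim of measurability \cite{JM02}, while measurable analogues do not exist for $d\ge3$ \cite{KW99}. Finitely many lattices of equal covolume in general position have a measurable common fundamental domain \cite{Ko97}, but that construction does not bound its diameter. Pairs of lattices are better understood, partly because of their role in Gabor analysis \cite{HW01,EL23,GK25,CKP26}.

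The works closest to ours are \cite{KW99}, which proves \eqref{eq:KW}, and \cite{KP22}, which exhibits special families that need diameter of order $N$. We know of no earlier bound $o(N)$ for generic families. Theorem \ref{thm:sharp}(b) also sharpens \eqref{eq:KW} for such families, by giving the optimal constant. Our proofs do not use \eqref{eq:KW}.

Our use of concentration and a union bound at low frequencies follows Antezana, Carbajal and Romero \cite{ACR}, who showed that random translates of one lattice form a sampling set at Landau's rate, up to a logarithmic factor. They move a question about an infinite random pattern to a compact domain, prove a probability estimate at each point, and make it uniform with a net. Our pattern has no common period, and at high frequencies we work on the product of the tori of the individual lattices. Our concentration estimate is scalar rather than matrix-valued, and we apply it on a hierarchy of nets. This is what avoids a logarithmic loss.

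Several other ingredients have known origins. Interpolation on separated sets goes back to Ingham and Kahane; see \cite{OU16}. Producing an auxiliary function by counting unknowns is the method of Thue and Siegel, and our count is of the F{\o}lner type familiar from amenable group rings. Splitting a random set into increasingly sparse layers is in the spirit of G\'acs' sparsity argument; see \cite{DRS12}. The lower bound uses Landau's dimension argument \cite{La67}, which Olevskii and Ulanovskii \cite{OU10} extended to interpolating functions of growing norm.

\section{Proof of the main theorem}\label{sec:main}

We first construct a non-negative function that satisfies \eqref{eq:tile} for all the lattices up to frequency $N^{100}$. We then remove the remaining frequencies by a correction too small to affect the sign.

The letters $C,c$ denote positive constants that depend only on $d,\kappa,K$ and may change from line to line. We fix a $C^\infty$ probability density $\beta$ supported in $B(1)$ with
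\begin{equation}\label{eq:beta}
|\hat\beta(\xi)|\le C\exp(-|\xi|^{9/10}).
\end{equation}
One example is the infinite convolution of the uniform densities on centered cubes of side $ck^{-21/20}$, $k\ge1$. Let $\psi_i$ be the convolution of $\beta$ with the uniform density on $A_i[-1/2,1/2]^d$. Then $\psi_i$ is a smooth probability density supported in $B(r_0-1)$ and bounded by $\kappa^d$, and $\hat\psi_i=0$ on $\Lambda_i^*\setminus\{0\}$. By Condition \ref{c1}, distinct points of $\Lambda_i^*$ are at least $1/\kappa$ apart.

The next proposition describes the correction.

\begin{prop}\label{prop:corr}
Let $w$ be a smooth, compactly supported probability density, and let $W_i=\{\xi\in\Lambda_i^*\setminus\{0\}:\hat w(\xi)\ne0\}$. Let $\mu_1,\dots,\mu_N$ be finite measures supported in a compact set $\Omega+B(1)$. Suppose that, for every $i$,
\begin{itemize}
\item $\hat\mu_i$ vanishes on $\Lambda_j^*$ for all $j\neq i$;
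\item $\hat\mu_i$ has no zeros on $W_i$, and $\hat w/\hat\mu_i$ decays on $W_i$ faster than any power.
\end{itemize}
Then
\begin{equation}\label{eq:u}
u=\sum_{i=1}^N\sum_{\xi\in W_i}\frac{\hat w(\xi)}{\hat\mu_i(\xi)}\;\mu_i*\big(e^{2\pi i\langle\xi,\cdot\rangle}\psi_i\big)
\end{equation}
is smooth and supported in $\Omega+B(r_0)$, and $w-\operatorname{Re}u$ is a common tile.
\end{prop}

\begin{proof}
The series converges uniformly with all its derivatives, and each term is supported in $\Omega+B(r_0)$. The transform of the term indexed by $(i,\xi)$ is
\[
\frac{\hat w(\xi)}{\hat\mu_i(\xi)}\,\hat\mu_i(\zeta)\,\hat\psi_i(\zeta-\xi).
\]
For $\zeta\in\Lambda_j^*$ it vanishes unless $i=j$ and $\xi=\zeta$. Hence $\hat u(0)=0$ and $\hat u=\hat w$ on each $\Lambda_j^*\setminus\{0\}$. So $w-u$ has integral $1$ and tiles with every lattice, and the same is true of its real part.
\end{proof}

The measures $\mu_i$ will come from polynomials on a torus. For a trigonometric polynomial $p$, we denote by $\|p\|$ the largest modulus of its coefficients.

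\begin{lemma}\label{lem:count}
Let $M_1,\dots,M_m$ be matrices with $\|M_j^{-1}\|\le\kappa$, let $\Omega\subset B(R)$ be compact, and let $T\ge1$ be an integer such that
\begin{equation}\label{eq:count}
|\Omega|>\Big(1+\frac{2\kappa R}{T}\Big)^d\sum_{j}|\det M_j|.
\end{equation}
Then there are $x_0\in\R^d$ and a polynomial with real coefficients
\[
P(\theta_1,\dots,\theta_m)=\sum_{n\in(\{1,\dots,T\}^d)^m}c_n\,e^{2\pi i\sum_j\langle n_j,\theta_j\rangle},\qquad\|P\|=1,
\]
such that $P$ vanishes whenever some $\theta_j\in\Z^d$, and $c_n=0$ unless $\sum_jM_jn_j\in x_0+\Omega$.
\end{lemma}

\begin{proof}
For $x\in\R^d$, let $S(x)$ be the set of $n\in(\{1,\dots,T\}^d)^m$ with $\sum_jM_jn_j\in x+\Omega$. Let $S_j(x)$ be its image under the map that deletes $n_j$. Clearly
\[
\int\#S(x)\,dx=T^{dm}|\Omega|.
\]
A given tuple $(n_l)_{l\ne j}$ lies in $S_j(x)$ only for $x$ in a translate of
\[
M_j\{1,\dots,T\}^d-\Omega\ \subset\ M_j[-\kappa R,T+\kappa R]^d.
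\]
Therefore
\[
\int\#S_j(x)\,dx\le T^{d(m-1)}(T+2\kappa R)^d|\det M_j|.
\]
By \eqref{eq:count}, there is $x_0$ with $\#S(x_0)>\sum_j\#S_j(x_0)$.

Take unknowns $c_n$, $n\in S(x_0)$. Require that their sum over $n_j$ be zero, for every $j$ and every value of the other indices. These are $\sum_j\#S_j(x_0)$ homogeneous real equations, so they have a non-zero solution. The equations say precisely that $P$ vanishes when some $\theta_j\in\Z^d$. It remains to normalize.
\end{proof}

To estimate probabilities we need $P$ to be non-random, so we apply the lemma on a net. Let $\mathcal N_T$ be a subset of $\{M:\|M\|,\|M^{-1}\|\le\kappa\}$ that is $(\sqrt dNT)^{-1}$-dense in it and has at most $(CNT)^{d^2}$ elements. For given $\Omega$, $T$ and $i$, and for each tuple $(M_j)_{j\ne i}$ from $\mathcal N_T$ that satisfies \eqref{eq:count}, we fix one pair $(x_0,P)$ provided by Lemma \ref{lem:count}.

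If $\|A_j-M_j\|\le(\sqrt dNT)^{-1}$ for all $j\ne i$, let $\mu_i$ be the measure that places the mass $c_n$ at the point $\sum_{j\ne i}A_jn_j-x_0$, for each $n$. Then
\begin{equation}\label{eq:mu}
\operatorname{supp}\mu_i\subset\Omega+B(1),\qquad|\mu_i|(\R^d)\le T^{dN},\qquad|\hat\mu_i(\xi)|=\big|P\big((A_j^t\xi)_{j\ne i}\big)\big|.
\end{equation}
In particular, $\hat\mu_i$ vanishes on $\Lambda_j^*$ for $j\ne i$.

We next collect the properties of a single random lattice that we need. Let $\mathcal P_T$ be the space of trigonometric polynomials with frequencies in $\{1,\dots,T\}^d$. Property (P3) below will be used only in Section \ref{sec:rest}.

\begin{lemma}\label{lem:one}
Let $A$ satisfy Conditions \ref{c1} and \ref{c2}, and let $\Lambda=A\Z^d$. Then, for every Borel set $E$,
\begin{equation}\label{eq:intensity}
\E\,\#\big(\Lambda^*\cap E\setminus\{0\}\big)\le C|E|.
\end{equation}
Moreover:
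\begin{enumerate}
\item[(P1)] If $\xi\ne0$ and $p\in\mathcal P_T$ is non-zero, then $p(A^t\xi)\ne0$ almost surely.
\item[(P2)] If $|\xi|\ge CT^{20d}$ and $p\in\mathcal P_T$, then
\[
\Pr\Big(|p(A^t\xi)|<e^{-|\xi|^{4/5}}\|p\|\Big)\le e^{-|\xi|^{1/20}}.
\]
\item[(P3)] If $F\not\equiv0$ is the Fourier transform of a compactly supported finite measure and $\eta>0$, then
\[
\E\,\#\big\{\xi\in\Lambda^*\cap B(\rho):|F(\xi)|<e^{-\eta\rho}\big\}=o(\rho^d),\qquad\rho\to\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\in\Z^d\setminus\{0\}$, the density of $A^{-t}n$ at $x$ is at most $K|n|^{-d}$, and it vanishes unless $|x|/\kappa\le|n|\le\kappa|x|$. The sum of these densities is at most $K(3\kappa^2)^d$, which gives \eqref{eq:intensity}. Property (P1) holds because the zero set of $p$ has measure zero.

For (P2), first consider a polynomial $q(z)=b\prod_k(z-a_k)$ of degree at most $T$. Its coefficients are bounded by $2^T|b|\prod_k\max(1,|a_k|)$. If $|z|=1$ and $a\ne0$, then
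\[
|z-a|\ge\tfrac12\max(1,|a|)\,\big|z-a/|a|\big|.
\]
Let $0<\tau\le1/2$ and $z=e^{2\pi i\theta}$. Outside a set of $\theta\in[0,1]$ of measure at most $2T\tau$, we have $|z-a_k/|a_k||\ge4\tau$ for all non-zero roots. For such $\theta$ it follows that $|q(z)|\ge\tau^T\|q\|$.

In several variables we substitute one variable at a time. If $p=p(\theta,\theta')$, then some coefficient of $p(\theta,\cdot)$, regarded as a polynomial in $\theta$, has norm $\|p\|$. A lower bound for that coefficient is a lower bound for $\|p(\theta,\cdot)\|$. After $d$ steps we obtain
\[
\big|\{\theta\in[0,1]^d:|p(\theta)|<\tau^{dT}\|p\|\}\big|\le2dT\tau.
\]
For $|\xi|\ge1$, the vector $A^t\xi$ modulo $\Z^d$ has density at most $K|\xi|^{-d}(2\kappa|\xi|+1)^d\le C$. The choice $\tau=\exp(-|\xi|^{1/2})$ now gives (P2).

For (P3), note that for almost every unit vector $\omega$ the function $F_\omega(t)=F(t\omega)$ is not identically zero. It is entire of exponential type and bounded on $\R$. Its logarithmic integral therefore converges \cite[Ch.~V]{Le80}:
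\[
\int_\R\frac{\log^-|F_\omega(t)|}{1+t^2}\,dt<\infty.
\]
Hence $\int_0^\rho\log^-|F_\omega|=o(\rho^2)$, and so
\begin{equation}\label{eq:ray}
\big|\{t\in[0,\rho]:|F_\omega(t)|<e^{-\eta\rho}\}\big|=o(\rho).
\end{equation}
By polar coordinates and bounded convergence, $\{\xi\in B(\rho):|F(\xi)|<e^{-\eta\rho}\}$ has measure $o(\rho^d)$. Now apply \eqref{eq:intensity}.
\end{proof}

The same substitution argument applies to the independent vectors $A_j^t\xi$, $j\ne i$. Let $P$ be one of the polynomials fixed above, and let $\xi\neq0$ be non-random. By (P1), $P((A_j^t\xi)_{j\ne i})\ne0$ almost surely. By (P2),
\begin{equation}\label{eq:small}
\Pr\Big(\big|P\big((A_j^t\xi)_{j\ne i}\big)\big|<e^{-N|\xi|^{4/5}}\Big)\le Ne^{-|\xi|^{1/20}},\qquad|\xi|\ge CT^{20d}.
\end{equation}
The matrix $A_i$ does not occur here. We may therefore condition on it and use both facts for $\xi\in\Lambda_i^*\setminus\{0\}$.

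We turn to the low frequencies. A set is \emph{$r$-separated} if its distinct points are at least $r$ apart.

\begin{lemma}\label{lem:sep}
Let $Y=-Y$ be a finite subset of $\R^d\setminus\{0\}$ such that $Y\cup\{0\}$ is $r$-separated. Then there is a probability density supported in $B(C/r)$ whose Fourier transform vanishes on $Y$.
\end{lemma}

\begin{proof}
Let $R=C/r$. The matrix $(\hat\beta(R(y'-y)))_{y',y\in Y\cup\{0\}}$ has ones on the diagonal. If $C$ is large, then by \eqref{eq:beta} the moduli of the other entries in any column add up to at most $1/4$. The Neumann series therefore gives coefficients $c_y$ with
\[
\sum_yc_y\hat\beta(R(y'-y))=\delta_{y',0},\qquad\sum_y|c_y-\delta_{y,0}|\le\tfrac13.
\]
Set $g(x)=R^{-d}\beta(x/R)\sum_yc_ye^{2\pi i\langle y,x\rangle}$. Then $\operatorname{Re}g\ge0$, $\hat g(0)=1$, and $\hat g=0$ on $Y$. Since $Y=-Y$, the function $\operatorname{Re}g$ has the required properties.
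\end{proof}

Our concentration estimate uses the negative association of occupancy numbers, in the following form \cite{DR98}.

\begin{theo}\label{thm:NA}
Throw finitely many balls independently into finitely many bins, each ball according to its own distribution. Let $U_1,\dots,U_m$ be non-negative, non-decreasing functions of the occupancy numbers of pairwise disjoint sets of bins. Then $\E\prod_kU_k\le\prod_k\E U_k$.
\end{theo}

\begin{prop}\label{prop:low}
Let $0<4\sqrt d\,\delta\le s\le\rho$. Let $Z_1,\dots,Z_N$ be independent random subsets of $B(\rho)\setminus\{0\}$ such that each $Z_i\cup\{0\}$ is $s$-separated. Suppose that
\begin{equation}\label{eq:load}
\sum_{i=1}^N\E\,\#(Z_i\cap Q)\le1\qquad\text{for every cube $Q$ of side $\delta$.}
\end{equation}
Then, with probability at least $1-C(\rho/s)^d\exp(-c\sqrt{s/\delta})$, there is a probability measure supported in $B(C/\delta)$ whose Fourier transform vanishes on $\bigcup_iZ_i$. The constants depend only on $d$.
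\end{prop}

\begin{proof}
The cubes of generation $l$ are the sets $2^l\delta(n+[0,1)^d)$, $n\in\Z^d$. Let $L\ge1$ be the largest integer with $2^L\delta\sqrt d\le s/2$. Each $Z_i$ has at most one point in a cube of generation at most $L$. Put
\[
k_l=10\cdot2^d\cdot2^{l/2},\qquad\lambda_l=\tfrac12(1+2^{-l/2}),
\]
so that $(\lambda_{l-1}-\lambda_l)k_l\ge2^{d+1}$.

We remove the points of the sets $Z_i$, counted with multiplicity, in rounds $l=1,\dots,L$. In round $l$ we empty every cube of generation $l$ that holds at most $k_l$ remaining points. Let $Y_l$ be the set of points removed in that round. For a cube $Q$ of generation $l$, let $X_Q$ be the number of points left in $Q$ after round $l$; for $l=0$ this is the initial number. For $l\ge1$ we have
\[
X_Q=S_Q\mathbf 1_{\{S_Q>k_l\}},\qquad S_Q=\sum_{Q'}X_{Q'},
\]
where $Q'$ runs over the $2^d$ children of $Q$. Thus $X_Q$ is a non-decreasing function of the initial occupancy numbers of the cubes of generation $0$ inside $Q$.

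We claim that $\E e^{\lambda_lX_Q}\le e^2$ for every cube of generation $l\le L$. For $l=0$, the variable $X_Q$ is a sum of independent indicators with total mean at most $1$, so $\E e^{X_Q}\le e^{e-1}$. For the inductive step, regard $Z_i$ as a ball that falls into one of the cubes of generation $0$ inside $Q$, or into an extra bin if $Z_i$ misses $Q$. Theorem \ref{thm:NA} gives
\begin{equation}\label{eq:mgf}
\E e^{\lambda_{l-1}S_Q}\le\exp(2^{d+1}).
\end{equation}
Hence
\[
\E e^{\lambda_lX_Q}\le1+e^{-(\lambda_{l-1}-\lambda_l)k_l}\,\E e^{\lambda_{l-1}S_Q}\le2,
\]
which proves the claim.

For a cube of generation $L$, \eqref{eq:mgf} yields
\[
\Pr(X_Q\ne0)\le\exp(2^{d+1}-k_L/2)\le\exp(-2^{L/2}).
\]
At most $C(\rho/s)^d$ such cubes meet $B(\rho)$. So, with the stated probability, every point is removed.

Suppose this happens,and fix $l$. Join two distinct points $y,y'\in Y_l$ if $|y-y'|<2^l\delta$ or $|y+y'|<2^l\delta$. This graph has degree at most $2\cdot3^dk_l$, so $Y_l$ splits into at most $Ck_l$ independent sets. If $Y$ is one of them, then $Y\cup(-Y)\cup\{0\}$ is $2^l\delta$-separated, because all points have norm at least $s$. Apply Lemma \ref{lem:sep} to all these sets, for all $l$, and convolve the resulting densities. The convolution is supported in a ball of radius
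\[
C\sum_{l\ge1}\frac{k_l}{2^l\delta}\le\frac C\delta.\qedhere
\]
\end{proof}

We now combine the two frequency ranges.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By enlarging the constant in \eqref{eq:prob}, we may assume that $N$ is large. Set $\rho=N^{100}$.

\noindent{\bf Step 1}. \emph{(Concentration at low frequencies)}. Let $Z_i=\Lambda_i^*\cap B(\rho)\setminus\{0\}$ and $s=1/\kappa$. By \eqref{eq:intensity}, the bound \eqref{eq:load} holds with $\delta=cN^{-1/d}$. Proposition \ref{prop:low} provides, with probability at least \eqref{eq:prob}, a probability measure $\nu$ such that
\begin{equation}\label{eq:nu}
\operatorname{supp}\nu\subset B(R_1),\qquad\hat\nu=0\ \text{ on }\ \bigcup_i\Lambda_i^*\cap B(\rho)\setminus\{0\},
\end{equation}
where $R_1=CN^{1/d}$.

\noindent{\bf Step 2}. \emph{(A net argument at high frequencies)}. Define $R_0$ by $|B(R_0)|=(2\kappa)^dN$. Let $\Omega=B(R_0)$ and $T=\lceil2\kappa R_0\rceil$. Then every $(N-1)$-tuple from $\mathcal N_T$ satisfies \eqref{eq:count}. Since $T\le CN^{1/d}$, the estimate \eqref{eq:small} applies whenever $|\xi|>\rho$.

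Fix $i$ and a tuple from the net, condition on $A_i$, and sum \eqref{eq:small} over $\xi\in\Lambda_i^*\setminus B(\rho)$. As $\rho^{1/20}=N^5$, the sum is at most $Ce^{-N^5/2}$. There are at most $N(CNT)^{d^2N}$ choices of $i$ and of the tuple. Thus, outside an event of probability at most $Ce^{-N}$, none of these small values occurs.

For each $i$, now choose a tuple that approximates $(A_j)_{j\ne i}$. We obtain measures $\mu_i$ that satisfy \eqref{eq:mu} and
\begin{equation}\label{eq:lowerbd}
|\hat\mu_i(\xi)|\ge\exp(-N|\xi|^{4/5}),\qquad\xi\in\Lambda_i^*\setminus B(\rho).
\end{equation}

\noindent{\bf Step 3}. \emph{(Positivity)}. Let $R_2=R_1+R_0+r_0+1$. Let $w$ be the convolution of $\nu$, $\beta$ and the uniform density on $B(R_2)$. This is a smooth probability density supported in $B(2R_2)$, and
\begin{equation}\label{eq:flat}
w=|B(R_2)|^{-1}\qquad\text{on }B(R_0+r_0).
\end{equation}
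By \eqref{eq:nu}, the sets $W_i$ lie outside $B(\rho)$. Since $|\hat w|\le|\hat\beta|$, the bounds \eqref{eq:beta} and \eqref{eq:lowerbd} allow us to apply Proposition \ref{prop:corr}. The correction \eqref{eq:u} is supported in $B(R_0+r_0)$ and satisfies
\[
\|u\|_\infty\le C\,T^{dN}\sum_{i=1}^N\ \sum_{\xi\in\Lambda_i^*\setminus B(\rho)}\exp\big(N|\xi|^{4/5}-|\xi|^{9/10}\big)\le Ce^{-N}.
\]
For large $N$ this is less than the value in \eqref{eq:flat}. So the common tile $w-\operatorname{Re}u$ is non-negative, and it is supported in $B(2R_2)\subset B(CN^{1/d})$.
\end{proof}

\section{Proofs of Theorem \ref{thm:sharp}, Corollary \ref{coro:haar}, and Theorem \ref{thm:rot}}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We use only independence, Condition \ref{c1} and (P1)--(P3). Let $\mathcal U$ be the countable family of finite unions of closed dyadic cubes. It suffices to treat a fixed $\Omega\in\mathcal U$. Indeed, a bounded open set contains members of $\mathcal U$ of almost the same measure. A compact set $\Omega$ is a decreasing intersection of sets $\Omega_k\in\mathcal U$, and then $|\Omega_k+B(r_0)|\to|\Omega+B(r_0)|$.

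(a) For the given $\Omega$, we have fixed countably many polynomials $P$, indexed by $T$, $i$ and a tuple from $\mathcal N_T$. By (P1), \eqref{eq:small} and the Borel--Cantelli lemma, the following holds almost surely for all of them. The number $P((A_j^t\xi)_{j\ne i})$ is non-zero for every $\xi\in\Lambda_i^*\setminus\{0\}$, and its modulus is at least $\exp(-N|\xi|^{4/5})$ for all but finitely many such $\xi$.

Fix such an outcome with $|\Omega|>\Delta$. If $T$ is large, the tuples from $\mathcal N_T$ that approximate $(A_j)_{j\ne i}$ satisfy \eqref{eq:count}. Apply Proposition \ref{prop:corr} to the corresponding measures $\mu_i$, with $w=\beta(\cdot-x)$ for any $x\in\Omega$.

(b) Fix a rational $\eps>0$ and let $\eta=\eps/(2dN)$. Let $\mathcal G_i$ be the set of complex measures $g$ on $\Omega$, of total variation at most $1$, such that $\hat g=0$ on $\Lambda_j^*\setminus\{0\}$ for all $j<i$. Define
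\[
\gamma_i(\xi)=\max_{g\in\mathcal G_i}|\hat g(\xi)|,\qquad Y_i=\{\xi\in\Lambda_i^*:0<|\xi|\le\rho,\ \gamma_i(\xi)\ge e^{-\eta\rho}\}.
\]
By weak-$*$ compactness, the maximum is attained and is upper semicontinuous in $(\xi,A_1,\dots,A_{i-1})$. The sets $Y_i$ are pairwise disjoint.

Condition on $A_1,\dots,A_{i-1}$. If $\gamma_i\not\equiv0$, then $\gamma_i\ge|\hat g|$ for some non-zero $g\in\mathcal G_i$, and (P3) applies to $\hat g$. By bounded convergence,
\[
\E\sum_{i=1}^N\mathbf 1_{\{\gamma_i\not\equiv0\}}\,\#\big(\Lambda_i^*\cap B(\rho)\setminus Y_i\big)=o(\rho^d).
\]
By Fatou's lemma, almost surely the random sum itself is $o(\rho^d)$ along some sequence $\rho\to\infty$. Fix such an outcome, and suppose that $\Omega$ supports a common tile. Then no $\gamma_i$ vanishes identically. Along that sequence we therefore have
\begin{equation}\label{eq:q}
q:=\sum_i\#Y_i=(\Delta+o(1))\,|B(\rho)|.
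\end{equation}

Let $n=\lfloor\eps\rho/d\rfloor$. Let $h$ be the Fourier transform of the $n$-fold convolution of the uniform density on the centered cube of side $1/(n\sqrt d)$. That convolution is supported in $B(1)$. We have $h(0)=1$ and $|h(\zeta)|\le\min\{1,\eps\rho/(\pi|\zeta|)\}^n$. Since $\pi>e$, it follows for large $\rho$ that
\begin{equation}\label{eq:h}
\|h\|_{L^2(|\zeta|>\eps\rho)}\le e^{-\eps\rho/d}.
\end{equation}

For $\xi\in Y_i$, choose $g_\xi\in\mathcal G_i$ attaining $\gamma_i(\xi)$, and set
\[
G_\xi(\zeta)=\frac{\hat g_\xi(\zeta)}{\hat g_\xi(\xi)}\,\hat\psi_i(\zeta-\xi)\,h(\zeta-\xi).
\]
This is the transform of an $L^2$ function supported in $\Omega'=\Omega+B(r_0)$. It is bounded by $e^{\eta\rho}|h(\cdot-\xi)|$ and equals $1$ at $\xi$. It vanishes at the other points of $Y_i$ and on every $Y_j$ with $j<i$.

Let $G=\sum_\xi a_\xi G_\xi$. Solving for the coefficients on $Y_1,\dots,Y_N$ in turn, we get
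\[
\max_\xi|a_\xi|\le(1+qe^{\eta\rho})^{N-1}\|G\|_\infty\le(1+qe^{\eta\rho})^{N-1}|\Omega'|^{1/2}\|G\|_2.
\]
In particular, the functions $G_\xi$ span a space of dimension $q$. By \eqref{eq:h}, every $G$ in this space satisfies
\[
\|G\|_{L^2(|\zeta|>(1+\eps)\rho)}\le(1+q)^N|\Omega'|^{1/2}e^{N\eta\rho-\eps\rho/d}\,\|G\|_2=o(1)\,\|G\|_2.
\]
If $e_1,\dots,e_q$ is an orthonormal basis of the space, Bessel's inequality gives $\sum_k|e_k(\zeta)|^2\le|\Omega'|$ for all $\zeta$. Integrating over $B((1+\eps)\rho)$, we find
\[
(1-o(1))\,q\le(1+\eps)^d\,|\Omega'|\,|B(\rho)|.
\]
Together with \eqref{eq:q}, this gives $\Delta\le(1+\eps)^d|\Omega'|$. Finally, let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:haar}]
Condition \ref{c1} holds by compactness. For a unit vector $v$, the maps $A\mapsto A^tv$ and $A\mapsto A^{-t}v$ are submersions from $SL_d(\R)$ onto $\R^d\setminus\{0\}$. They therefore send smooth compactly supported densities to bounded densities. The law of $A_i$ is dominated by a multiple of such a density, which we may take to be invariant under $SO(d)$ on both sides. This gives Condition \ref{c2}, uniformly in $v$.

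The vectors $A_in$ and $A_i^{-t}n$ have no atoms when $n\ne0$, so the intersections are almost surely trivial. The bound for $D_+$ is Theorem \ref{thm:main}.

Theorem \ref{thm:sharp}(a), applied to balls, gives $D\le2(N/v_d)^{1/d}+2r_0$. If a common tile has a support of diameter $t$, then Theorem \ref{thm:sharp}(b) and the isodiametric inequality give $N\le v_d(t/2+r_0)^d$. This proves \eqref{eq:asymp}.
\end{proof}

Theorem \ref{thm:rot} requires two more lemmas. The first uses Cartan's estimate \cite[Ch.~I, Thm.~11]{Le80}. Suppose that $h$ is holomorphic on $|z|\le2eR$, that $h(0)=1$, and that $0<\tau<1$. Then, on $|z|\le R$ and outside a family of discs whose radii add up to at most $4\tau R$,
\begin{equation}\label{eq:cartan}
\log|h(z)|\ge-\Big(2+\log\frac{3e}{2\tau}\Big)\log\max_{|z'|\le2eR}|h(z')|.
\end{equation}

\begin{lemma}\label{lem:rot}
For $d\ge2$, a uniformly distributed matrix $A\in SO(d)$ satisfies (P1)--(P3).
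\end{lemma}

\begin{proof}
Write $A^t\xi=r\omega$, where $r=|\xi|$ and $\omega$ is uniform on the unit sphere.

(P1) Choose a great circle $\omega(\phi)=\omega_0\cos\phi+v\sin\phi$ such that the numbers $\langle n,v\rangle$ are distinct as $n$ runs over the frequencies of $p$. At $\phi=iy$, the term of $p(r\omega(\phi))$ with frequency $n$ has modulus $|c_n|\exp(-2\pi r\langle n,v\rangle\sinh y)$. One term dominates as $y\to\infty$. So the real analytic function $\omega\mapsto p(r\omega)$ is not identically zero, and its zero set is null.

(P2) Let $\|p\|=1$ and $a=r^{-2/5}$. Cover the sphere by at most $Ca^{1-d}$ caps of geodesic radius $a$, and consider one of them, with center $\omega_0$.

There is a unit vector $v\perp\omega_0$ such that every non-zero $k\in\Z^d\cap[-T,T]^d$ has a projection of length at least $cT^{-d}$ on the span of $\omega_0$ and $v$. For $d=2$ this is immediate. For $d\ge3$, choose $v$ at random: a given projection is shorter than $t<1/2$ with probability at most $Ct$.

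With $\omega(\phi)$ as above, van der Corput's lemma \cite[Ch.~VIII]{St93} gives, for all these $k$,
\[
\Big|\int_0^ae^{2\pi ir\langle k,\omega(\phi)\rangle}d\phi\Big|\le C(rT^{-d})^{-1/2}.
\]
Expanding the square and using $r\ge CT^{20d}$, we obtain
\[
\frac1a\int_0^a|p(r\omega(\phi))|^2d\phi\ge\big(1-CT^{3d/2}r^{-1/10}\big)\sum_n|c_n|^2\ge\frac14.
\]
So the cap contains a point $\omega_1$ with $|p(r\omega_1)|\ge1/2$.

For any unit vector $v_1\perp\omega_1$, put
\[
h(z)=p\big(r(\omega_1\cos z+v_1\sin z)\big)/p(r\omega_1).
\]
Then $\log|h|\le CTr^{3/5}$ on $|z|\le4ea$. Apply \eqref{eq:cartan} with $R=2a$ and $\tau=\exp(-r^{1/10})$. On each geodesic of length $2a$ starting at $\omega_1$, outside a set of length at most $C\tau a$, we get
\[
|p(r\omega)|\ge\exp(-CTr^{7/10})\ge\exp(-r^{4/5}).
\]
Polar coordinates about $\omega_1$ show that the exceptional part of the cap has measure at most $C\tau a^{d-1}$. Summing over the caps, we see that the exceptional probability is at most $C\tau\le\exp(-r^{1/20})$.

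(P3) The expectation equals the average over $\omega$ of $\#\{n\in\Z^d:|n|\in I_\omega\}$, where $I_\omega$ is the set in \eqref{eq:ray}. Fix $\omega$ with $F_\omega\not\equiv0$. The boundary points of $I_\omega$ in $(0,\rho)$ are zeros of
\[
F_\omega(z)\overline{F_\omega(\bar z)}-e^{-2\eta\rho}.
\]
Jensen's formula, centered at a real point where $F_\omega\ne0$, shows that there are $O(\rho)$ of them. So $I_\omega$ consists of $O(\rho)$ intervals, of total length $o(\rho)$.

We use the classical estimate $\#(\Z^d\cap B(t))=v_dt^d+o(t^{d-1})$, valid for $d\ge2$. It implies that an interval $I\subset[0,\rho]$ contains $|n|$ for at most $C\rho^{d-1}|I|+o(\rho^{d-1})$ points $n$, uniformly in $I$. The count for $I_\omega$ is thus $o(\rho^d)$, and bounded convergence completes the proof.
\end{proof}

The smallest spheres carry too many points for Proposition \ref{prop:low}. We make the transform vanish on them entirely.

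\begin{lemma}\label{lem:radial}
For every integer $J\ge1$ there is a probability density supported in $B(C\sqrt J)$ whose Fourier transform vanishes on the spheres $|\xi|^2=1,\dots,J$.
\end{lemma}

\begin{proof}
Let $R=C_0\sqrt J$ with $C_0$ large. Fix a smooth radial probability density $w_0$, supported in $B(1)$ and positive on $B(1/2)$. Let $w=R^{-d}w_0(\cdot/R)$ and write $\hat w(\xi)=V(|\xi|)$. Then $|V(t)|\le CR^{-2d-3}$ for $t\ge1$.

Let $\varphi$ be an even smooth probability density supported in $[-1/2,1/2]$. The set $Y=\{\pm\sqrt j:1\le j\le J\}$ is $1/(2\sqrt J)$-separated. The Neumann series used in Lemma \ref{lem:sep} gives unique coefficients $c_y$ such that
\[
h(t)=\sum_{y\in Y}c_y\hat\varphi(R(t-y))
\]
equals $V(|y|)$ at each $y\in Y$. They satisfy $\sum_y|c_y|\le CR^{-2d-1}$. By uniqueness, $h$ is real and even.

Define a real function $u$ by $\hat u(\xi)=h(|\xi|)$. The function $h(|\xi|)$ is a superposition of the functions $\cos(2\pi s|\xi|)$ with $|s|\le R/2$. Each of these is the transform of a distribution supported in $B(|s|)$, by finite propagation speed for the wave equation. So $u$ is supported in $B(R/2)$. Moreover,
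\[
\|u\|_\infty\le\|\hat u\|_1\le CR^{d-1}\sum_y|c_y|\le CR^{-d-2}.
\]
Since $w\ge cR^{-d}$ on $B(R/2)$, the function $w-u$ is non-negative and non-zero when $C_0$ is large. Dividing it by its integral gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rot}]
By Lemma \ref{lem:rot}, the proofs of Theorem \ref{thm:sharp} and of \eqref{eq:asymp} apply to rotations. This gives (a).

For (b), Steps 2 and 3 in the proof of Theorem \ref{thm:main} remain valid when $R_1=CN^{1/d+\sigma}$. So it suffices to establish \eqref{eq:nu} with this radius and $\rho=N^{100}$. Let $J=\lceil N^{2/d}\rceil$ and
\[
Z_i=\{\xi\in\Lambda_i^*:\sqrt J<|\xi|\le\rho\}.
\]

Consider a cube of side $\delta\le N^{-1/d}$ that contains a point of norm $r\in[\sqrt J,\rho]$. It meets at most $1+Cr\delta$ of the spheres $|\xi|^2=j$, $j\in\Z$, and covers a fraction at most $C(\delta/r)^{d-1}$ of each. The number of representations of $j$ as a sum of $d$ squares is $O_\eps(j^{d/2-1+\eps})$ for every $\eps>0$. Hence each of these spheres contains at most $Cr^{d-2}N^\sigma$ points of $\Z^d$. The left-hand side of \eqref{eq:load} is therefore at most
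\[
CN^{1+\sigma}\big(\delta^{d-1}/r+\delta^d\big)\le CN^{1+\sigma-1/d}\delta^{d-1}.
\]
This is at most $1$ for $\delta=cN^{-1/d-\sigma}$. Apply Proposition \ref{prop:low} with $s=1$, and convolve the resulting measure with the density from Lemma \ref{lem:radial}. The convolution satisfies \eqref{eq:nu}.
\end{proof}

\section{Conclusion}
For random lattices, the size of a common tile is governed by the density of the zeros that its Fourier transform must have, even though those zeros cluster arbitrarily tightly. For signed tiles, Landau's count is exact up to a bounded thickening of the support, and this remains true for rotations of the integer lattice. For lattices with bounded densities, non-negative tiles reach the same order $N^{1/d}$. The exponent in the Kolountzakis--Wolff bound is therefore optimal, and families that require linear growth are exceptional when $d\ge2$. It remains open whether non-negative tiles attain the constant in \eqref{eq:asymp}, and whether the loss $N^\sigma$ for rotations is necessary.

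\end{document}
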